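\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathbf r}

\begin{document}

\title{A basis and the irreducible representations of the tied BMW algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tied Birman--Murakami--Wenzl algebra $\K_n$ of Aicardi and Juyumaya, with invertible value of the tied loop. Using a tensor space with coloured factors, we prove that $\K_n$ is free of rank $(2n-1)!!\,B_n$, where $B_n$ is the Bell number. We then classify its irreducible representations in any characteristic and, in characteristic zero, find all parameters for which it is semisimple.
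\end{abstract}

\maketitle

\section{Introduction}

This paper determines the dimension and the simple modules of the tied BMW algebra $\K_n$. The algebra comes from knot theory. A tied link, in the sense of Aicardi and Juyumaya [AJ1], is a link together with a set partition of its components. The Homflypt polynomial extends to tied links, and the role of the Hecke algebra is then played by the algebra $\mathcal E_n$ of braids and ties. In [AJ2] the same authors extended the Kauffman polynomial [K], and introduced $\K_n$ as the corresponding replacement for the algebra of Birman--Wenzl [BW] and Murakami [Mu]. It is generated by crossings $T_i$, ties $E_i$, hooks $H_i$ and tied hooks $F_i$, and its skein relation reads
$$T_i-T_i^{-1}=z(E_i-F_i).$$

\medskip
For $\mathcal E_n$, a basis and the generic simple modules were found by Ryom-Hansen [RH], and a cellular basis by Espinoza and Ryom-Hansen [ER]. Much less is known about $\K_n$. Aicardi, Arcis and Juyumaya [AAJ] gave a presentation of its undeformed counterpart, the ramified Brauer monoid. This monoid has $(2n-1)!!\,B_n$ elements, where $B_n$ is the number of set partitions of $\{1,\ldots,n\}$. To our knowledge it has remained open whether $\K_n$ has that dimension, and its simple modules have not been classified.

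\medskip
We solve both problems, assuming only that the value $\delta$ of a tied loop is invertible. We prove that $\K_n$ is free of rank $(2n-1)!!\,B_n$ and is isomorphic to the skein algebra of tied tangles. Over any algebraically closed field we describe $\K_n$, modulo an explicit nilpotent ideal, in terms of symmetric groups and partition algebras. This classifies the simple modules for all parameters. It also expresses their dimensions through those for the BMW algebras, the symmetric groups and the partition algebras. Write $x\delta$ for the value of an untied loop. In characteristic zero and for $n\ge2$, we find that $\K_n$ is semisimple exactly when the BMW algebras on $n$ and $n-1$ strands are semisimple, $x\notin\{1,\ldots,n-2\}$, and $x\neq0$ if $n$ is even. The same argument decides when the ramified partition algebra of Martin and Elgamal [ME] is semisimple.

\medskip
The idea behind the proof is that of [RH]. Each factor of a tensor space is given a colour. Factors of equal colour cross by the usual $R$-matrix, factors of different colours are simply interchanged, and a tie projects onto equal colours. Linear independence is then read off from colour words with prescribed coincidences. The difficulty in our case is that $H_i$ removes two factors of one colour and creates two of another. The ties can therefore not be moved to one side of a word, and the spanning argument has to be a different one.

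\medskip
Several other ingredients have precedents. Coloured tensor spaces for other $R$-matrices, including those of BMW type, were used by Lacabanne and Poulain d'Andecy [LP] to construct framized and tied algebras. Our treatment of the colour preserving generators follows the isomorphism theorems of [JP] and [ER]. The algebra that we arrive at is an endomorphism algebra in one of Mori's wreath product categories of non-integral rank [Mo], and sections 4 and 5 are close in spirit to his analysis of these categories.

\medskip
The paper is arranged as follows. Section 2 defines $\K_n$ and recalls the facts on tangles that we use. In section 3 we construct the tensor space, produce a spanning set and show that it is a basis. Section 4 gives the multiplication rule in this basis and recalls the simple modules of the BMW and partition algebras. Section 5 contains the structure theorem, and section 6 the classification, the semisimplicity criterion and some examples. We end with a few questions.

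\section{Definition of $\K_n$}

Let
$$\A_0=\Z[a^{\pm1},z,\delta^{\pm1}]\big/\big(a-a^{-1}-z(1-\delta)\big),\qquad \A=\A_0[x].$$
The ring $\A_0$ is free of rank two over $\Z[z,\delta^{\pm1}]$, so it has no $\Z$-torsion. We define $\K_n$ to be the unital $\A$-algebra with generators $T_i^{\pm1},E_i,F_i,H_i$, for $1\le i<n$, and the relations below. Here $X,Y$ stand for any of $T,E,F,H$, and $Z$ for either of $F,H$.
$$
\begin{array}{lll}
(K1)& X_iY_j=Y_jX_i & \text{if } |i-j|>1\\
(K2)& T_iT_jX_i=X_jT_iT_j & \text{if } |i-j|=1\\
(K3)& E_i^2=E_i,\quad E_iT_i=T_iE_i,\quad E_iE_j=E_jE_i & \\
(K4)& E_iE_jT_j=E_iT_jE_i=T_jE_iE_j & \text{if } |i-j|=1\\
(K5)& T_i-T_i^{-1}=z(E_i-F_i) & \\
(K6)& E_iZ_i=Z_iE_i=Z_i,\quad T_iZ_i=Z_iT_i=aZ_i,\quad F_iZ_i=Z_iF_i=\delta Z_i &\\
(K7)& H_i^2=x\delta H_i &\\
(K8)& H_iH_jH_i=H_i,\quad T_jT_iH_j=H_iH_j & \text{if } |i-j|=1\\
(K9)& E_jH_iE_j=E_jF_i=F_iE_j & \text{if } |i-j|=1
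\end{array}
$$

A \emph{tied tangle} is an unoriented tangle diagram with $n$ endpoints at the top and $n$ at the bottom, taken up to regular isotopy, together with a set partition of its components. Tied tangles are multiplied by stacking, and the product receives the finest partition compatible with both factors. Let $\cT_n$ be their $\A$-span modulo the following rules.
\begin{itemize}
\item A curl is removed at the cost of a factor $a^{\pm1}$.
\item A disjoint circle is removed at the cost of $\delta$ if it is tied to another component, and of $x\delta$ otherwise.
\item At each crossing $D_+-D_-=z(D_0-D_\infty)$. In the smoothings $D_0$ and $D_\infty$, the classes of the two strands of the crossing are merged.
\end{itemize}
Let $T_i$ and $H_i$ be the usual crossing and hook at positions $i,i+1$, without ties. Let $E_i$ be the identity with strands $i,i+1$ tied, and $F_i$ the hook with its two arcs tied. Each relation above is an isotopy or an instance of one of the three rules. Hence there is a homomorphism $\K_n\to\cT_n$.

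\medskip
We use the Dubrovnik form of the skein relation. Kauffman's form, with plus signs, is obtained by rescaling $T_i$, $a$ and $z$ by $\sqrt{-1}$ and changing the signs of $F_i$, $H_i$ and $\delta$. We have not reproduced the list of relations of [AJ2] item by item. By corollary \ref{tangles} below, every identity among the generators that holds for tied tangles follows from our list.

\medskip
We also need the untied theory. Let $\cC(p,q)$ be the Kauffman skein module over $\A_0$ of tangles with $p$ upper and $q$ lower endpoints, a circle having value $\delta$. These modules form a category $\cC$, and we put $\cC_m=\cC(m,m)$. We use the following facts, see [K], [MW], [GH]. The module $\cC(p,q)$ is zero for $p+q$ odd and free of rank $(p+q-1)!!$ for $p+q$ even. In particular $\cC(0,0)=\A_0$. The algebra $\cC_m$ is the BMW algebra. It is presented by generators $g_i^{\pm1},e_i$, which commute when their indices differ by more than one, and the relations
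$$g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=ae_i,\qquad e_i^2=\delta e_i,$$
$$g_ig_jg_i=g_jg_ig_j,\qquad e_ie_je_i=e_i,\qquad g_jg_ie_j=e_ie_j=e_ig_jg_i\qquad(|i-j|=1).$$

For $|p-q|=2r$, let $c_{p,q}\in\cC(p,q)$ be the tangle without crossings that joins the first $r$ consecutive pairs of points on the longer side, all its other strands running from top to bottom. If $p=q+2r$, then $c_{q,p}c_{p,q}=\delta^r$, and
$$\varepsilon_r:=\delta^{-r}c_{p,q}c_{q,p}=\delta^{-r}e_1e_3\cdots e_{2r-1}$$
is an idempotent. Multiplication by $c_{p,q}$ and by $c_{q,p}$ therefore gives isomorphisms
\begin{equation}\label{retract}
\cC_p\,\varepsilon_r\cong\cC(p,q),\qquad \varepsilon_r\,\cC_p\cong\cC(q,p).
\end{equation}
Likewise, each element of $\varepsilon_1\cC_m\varepsilon_1$ is $\varepsilon_1$ times an expression in the generators of index at least $3$.

\section{The tensor space}

Fix a number $d\geq1$ of colours. We put $V=U^1\oplus\cdots\oplus U^d$, where $U^c$ is one strand of colour $c$. One may think of $U^c$ as a copy of the vector representation of an orthogonal quantum group, so that $V$ has a basis with two indices, as in [RH]. In order to work over $\A_0$ we keep $U^c$ formal, as an object of the category $\cC^{\otimes d}$. Thus $V^{\otimes n}$ has one summand for each colour word $\mathbf j\in\{1,\ldots,d\}^n$, and by definition
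$$\End(V^{\otimes n})=\bigoplus_{\mathbf j,\mathbf j'}\ \bigotimes_{c=1}^d\cC\big(m_c(\mathbf j),m_c(\mathbf j')\big),$$
with matrix multiplication. Here $m_c(\mathbf j)$ is the number of occurrences of $c$ in $\mathbf j$. The symmetric group $S_d$ acts on this algebra by renaming the colours.

A tangle with coloured components defines an element of $\End(V^{\otimes n})$, namely the tensor product of its $d$ subtangles of a single colour. For a tied tangle $D$, let $\psi_d(D)$ be the sum of these elements over all colourings in which tied components have the same colour. Thus $T_i$ acts by the BMW crossing on equal colours and by the flip on different colours, and $E_i$ projects onto equal colours.

\begin{Thm}
Together with $x\mapsto d$, this rule defines algebra homomorphisms $\psi_d$ from $\cT_n$, and hence from $\K_n$, to $\End(V^{\otimes n})^{S_d}$.
\end{Thm}

\begin{proof}
A colouring of a product is a pair of colourings of the factors that agree in the middle row, so $\psi_d$ is multiplicative. It clearly respects isotopy and the rule for curls. A disjoint circle contributes $\delta$ for each of its possible colours. There is one such colour if the circle is tied to another component, and there are $d$ otherwise.

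In $D_+-D_-$, the colourings that give different colours to the two strands of the crossing cancel. The others correspond bijectively to the colourings of $D_0$, and to those of $D_\infty$. For each of them the required identity is the skein relation of $\cC$.
\end{proof}

We next describe the target of $\psi_d$. A \emph{pattern} $\pi$ is a set partition of the $2n$ endpoints. For a block $\beta\in\pi$, let $\beta^+$ and $\beta^-$ be the numbers of its points in the top and bottom rows. We call $\beta$ \emph{upper} if $\beta^-=0$ and \emph{lower} if $\beta^+=0$. Put
$$\cC_\pi=\bigotimes_{\beta\in\pi}\cC(\beta^+,\beta^-),\qquad \cD=\bigoplus_\pi\cC_\pi.$$
A basis of $\cD$ is indexed by the perfect matchings of the $2n$ points, each with a set partition of its $n$ pairs. So $\cD$ is free over $\A_0$ of rank $(2n-1)!!\,B_n$.

A colouring of the blocks of $\pi$ is \emph{proper} if two different blocks share a colour only when one is upper and the other lower. A proper colouring and a tensor $y=\bigotimes y_\beta\in\cC_\pi$ determine an element of $\End(V^{\otimes n})$. Its factor in the colour of $\beta$ is $y_\beta$, or is $y_\beta y_{\beta'}$ if an upper block $\beta$ and a lower block $\beta'$ share that colour. Let $[y]_d$ be the sum of these elements over all proper colourings.

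\begin{lemma}\label{invariants}
For $d\ge n$, the map $y\mapsto[y]_d$ is an isomorphism of $\A_0$-modules from $\cD$ onto $\End(V^{\otimes n})^{S_d}$.
\end{lemma}

\begin{proof}
Grouping the positions of a pair $(\mathbf j,\mathbf j')$ by colour gives a pattern $\pi$, and the corresponding summand of $\End(V^{\otimes n})$ is $\cC_\pi$. Two pairs lie in the same $S_d$-orbit exactly when they have the same pattern, and the stabilizer of a pair acts trivially on its summand. Every $\pi$ with $\cC_\pi\ne0$ occurs, since it has at most $n$ blocks. An invariant endomorphism is thus the same as a family of \emph{entries}, one in each $\cC_\pi$.

For $y\in\cC_\pi$, the entry of $[y]_d$ at $\pi$ is $y$, and its other nonzero entries belong to strictly coarser patterns. The map is therefore unitriangular.
\end{proof}

Our aim is now to lift the elements $[y]_d$ to a spanning set of $\K_n$. We begin with the ties. By $(K5)$ and $(K6)$ we have $T_j^2=1+z(T_jE_j-aF_j)$, and this element commutes with every $E_i$. That fact and the relations $(K1)$--$(K4)$ for $T$ and $E$ are all that is needed in lemmas 1--5 of [RH]. These lemmas provide commuting idempotents $E_{kl}=E_{lk}$, for $k\neq l$, such that
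$$E_{i,i+1}=E_i,\qquad T_i^{\pm1}E_{kl}T_i^{\mp1}=E_{s_i(k),s_i(l)},\qquad E_{kl}E_{lm}=E_{kl}E_{km},$$
where $s_i=(i,i+1)$ and $k,l,m$ are distinct. For a set partition $A$ of $\{1,\ldots,n\}$ put
$$E_A=\prod_{k<l,\ k\sim_Al}E_{kl},\qquad \E_A=E_A\prod_{k<l,\ k\not\sim_Al}(1-E_{kl}).$$
The $\E_A$ are orthogonal idempotents with sum $1$. Each is an integer combination of the $E_D$ with $D$ equal to or coarser than $A$. With $T_w$ defined from a reduced word for $w\in S_n$, we have $T_w\E_A=\E_{wA}T_w$. In the tensor space, $\E_A$ projects onto the colour words whose coincidences are exactly those of $A$.

\begin{lemma}\label{formulas}
The following hold in $\K_n$.
\begin{enumerate}
\item[(a)] If $w(i+1)=w(i)+1$, then $T_wX_i=X_{w(i)}T_w$ for $X\in\{T,E,F,H\}$.
\item[(b)] $F_i$ commutes with all $E_{kl}$. For $k,l\notin\{i,i+1\}$ we have
$$H_iE_{kl}=E_{kl}H_i,\qquad E_{ik}H_iE_{ik}=F_iE_{ik},\qquad H_iE_{ik}H_i=\delta H_i.$$
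\item[(c)] For $W=T_2T_1T_3T_2$ we have $WH_1H_3=H_1H_3W=H_1H_3$ and $H_1E_2H_3W=H_1F_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $w$ arises from a permutation of $n-1$ letters by doubling a strand. It therefore has a reduced word made of letters that do not involve the double strand, and of pairs of letters that move it by one step. Apply $(K1)$ to the former and $(K2)$ to the latter.

For $|i-j|=1$, the relations $(K6)$, $(K9)$ and $(K2)$, $(K8)$ give
\begin{equation}\label{two}
E_jH_iH_j=E_jH_iE_jH_j=F_iH_j,\qquad H_iT_jT_i=H_iH_j.
\end{equation}
In (b) we may assume, by (a), that $i=1$ and that the indices outside $\{1,2\}$ are $3$ and, if there is a second one, $4$. Since $E_1E_{13}=E_1E_2$, we may replace $E_{13}$ by $E_2$ next to $F_1$ or $H_1$. All claims but the last are then defining relations. The last follows from
$$H_1E_2H_1=H_1E_2H_1H_2H_1=H_1F_1H_2H_1=\delta H_1.$$

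For (c), formula (\ref{two}) gives $H_3W=H_3H_2T_1T_2=H_3H_2H_1$. Hence $H_1H_3W=H_1H_3$ and $H_1E_2H_3W=H_1F_3H_2H_1=H_1F_3$. Finally $W$ commutes with $H_1H_3$, by (a).
\end{proof}

Let $\cF\subset\K_n$ be the subalgebra generated by the $T_i^{\pm1}$, $E_i$ and $F_i$. Call $w\in S_n$ \emph{$A$-increasing} if it is increasing on each block of $A$. Put $\cC_A=\bigotimes_{I\in A}\cC_{|I|}$, and use $w$ to identify $\cC_A$ with $\cC_{wA}$.

\begin{lemma}\label{colours}
\begin{enumerate}
\item[(a)] If $w$ is $A$-increasing and $v$ is $wA$-increasing, then $T_vT_w\E_A=T_{vw}\E_A$.
\item[(b)] There are homomorphisms $\iota_A:\cC_A\to\E_A\cF\E_A$ such that $T_w\iota_A(y)=\iota_{wA}(y)T_w$ for $A$-increasing $w$. If $i,i+1$ are the $k$th and $(k+1)$st points of a block, then $\iota_A$ maps the generators $g_k,e_k$ of that block to $T_i\E_A,F_i\E_A$.
\item[(c)] $\cF$ is spanned over $\A$ by the $T_w\iota_A(y)$, with $w$ an $A$-increasing permutation.
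\end{enumerate}
\end{lemma}

\begin{proof}
If $i,i+1$ lie in different blocks of $A$, then
\begin{equation}\label{mixed}
E_i\E_A=F_i\E_A=0,\qquad T_i\E_A=T_i^{-1}\E_A.
\end{equation}
In (a), a reduced word for $v$ only interchanges points from different blocks, so we may take $v=s_i$. Then $T_{vw}=T_i^{\pm1}T_w$, and (\ref{mixed}) applies to $wA$.

For (b), suppose first that the blocks of $A$ are intervals, and define $\iota_A$ by the stated rule. The only relations of $\cC_A$ that need checking are those with $e_k$ next to $e_{k\pm1}$. Let $|i-j|=1$ and $P=E_iE_j$. The idempotent $P$ commutes with $T_i,T_j,F_i,F_j$, and we have $F_iP=PH_iP$ and $H_iPH_j=H_iH_j$. Therefore
$$F_iF_jF_iP=PH_iH_jH_iP=F_iP,\qquad F_iF_jP=PH_iH_jP=T_jT_iF_jP=F_iT_jT_iP.$$
This suffices, since $P\E_A=\E_A$ when the three points lie in one block.

For general $A$, choose an $A$-increasing $u$ such that $uA$ consists of intervals, and put $\iota_A(y)=T_u^{-1}\iota_{uA}(y)T_u$. Two choices of $u$ differ by a permutation that translates each interval. By (a) and lemma \ref{formulas}(a), they give the same map, and this map has both stated properties.

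Finally, the span in (c) contains $1$. By (a), (b) and (\ref{mixed}) it is stable under left multiplication by the generators of $\cF$.
\end{proof}

We now bring in the generators that change colours. Put $H^{(f)}=H_1H_3\cdots H_{2f-1}$, with $H^{(0)}=1$.

\begin{lemma}\label{hooks}
We have $\K_n=\sum_f\cF H^{(f)}\cF$.
\end{lemma}

\begin{proof}
Let $\K'\subset\K_n$ and $\cF'\subset\cF$ be the subalgebras given by the generators of index at least $3$. They commute with $H_1$. We shall prove that
\begin{equation}\label{corner}
H_1\cF H_1\subset H_1\K'.
\end{equation}
This implies the lemma. Indeed, $\K_n$ is generated by $\cF$ and $H_1$, so (\ref{corner}) gives $\K_n=\cF+\cF H_1\K'\cF$. As $\K'$ is a quotient of $\K_{n-2}$, we conclude by induction.

We start with a remark. If a generator of $\cC_A$ involves two points that are both at least $3$, then these can be made adjacent by an $A$-increasing $u$ that fixes $1$ and $2$. The image of the generator under $\iota_A$ is then $T_u^{-1}X_iT_u\E_A$ with $i\geq3$. So any expression in such generators is mapped to an element $b\,\E_A=\E_Ab$ with $b\in\cF'$.

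Consider $\xi=H_1T_w\iota_A(y)H_1$, where $w$ is $A$-increasing and $y=\bigotimes y_I$. It is zero unless $\{1,2\}$ lies in a block $I$ of $A$ and $w^{-1}\{1,2\}$ lies in a block $J$ of $A$.

\medskip
Suppose that $I=J$. Then $w$ fixes $1$ and $2$, so $T_w\in\cF'$. Since $H_1=\delta^{-1}F_1H_1=\delta^{-1}H_1F_1$, we may replace $y_I$ by $\varepsilon_1y_I\varepsilon_1$, and then by an expression in the generators of index at least $3$. The remark gives $\xi\in\cF'H_1\E_AH_1$. Each $E_D$ occurring in $\E_A$ has the form $E_1E'$ or $E_1E_{1k}E'$, with $k\geq3$ and $E'\in\cF'$. Now $(K7)$ and lemma \ref{formulas}(b) show that $\xi\in H_1\cF'$.

\medskip
Suppose that $I\ne J$. Choose an $A$-increasing $w_1$ that fixes $1,2$ and takes the first two points of $J$ to $3,4$. Then $w=w_2\,(1,3)(2,4)\,w_1$, where $w_2$ fixes $1,2$ and each of the three factors is increasing on the relevant blocks. Put $C=(1,3)(2,4)w_1A$. In $C$ the image of $I$ avoids $1$ and $2$. Let $y'$ be the product of the factors of $y$ other than $y_I$. Then
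$$T_w\iota_A(y)=T_{w_2}\,\iota_C(y_I)\,W\,T_{w_1}\,\iota_A(y').$$
The remark and the equality $WH_1=H_3W$ give $\xi\in\cF'H_1\E_CH_3W\cF'$.

Each $E_D$ occurring in $\E_C$ has the form $E_1E_3E'G$. Here $E'$ is a product of ties between points $\geq5$, and $G$ is one of $E_2$, $1$, $E_{1k}$, $E_{3l}$, $E_{1k}E_{3l}$ with $k,l\ge5$. By lemma \ref{formulas} we have $H_1E_2H_3W=H_1F_3$ and
$$H_1E_{1k}E_{3l}H_3W=E_{3l}H_1H_3WE_{3k}=H_1E_{3l}H_3E_{3k}.$$
The latter computation remains valid when one or both ties are omitted. In all cases the result lies in $H_1\K'$, which proves (\ref{corner}).
\end{proof}

\begin{Thm}\label{span}
There is an $\A_0$-linear map $\cD\to\K_n$, $y\mapsto[y]$, such that $\psi_d([y])=[y]_d$ for all $d$. Its image spans $\K_n$ over $\A$.
\end{Thm}

\begin{proof}
By lemma \ref{hooks}, $\K_n$ is generated as an $\cF$-bimodule by the elements $h=\E_AH^{(f)}\E_B$. We refer to $\{1,2\},\ldots,\{2f-1,2f\}$ as the pairs. If $u$ permutes the pairs, keeping the order within each, then $T_u$ is a product of translates of $W$. Lemma \ref{formulas}(c) therefore gives
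\begin{equation}\label{pairs}
T_uH^{(f)}=H^{(f)}=H^{(f)}T_u.
\end{equation}

By $(K6)$ and lemma \ref{formulas}(b), we have $h=0$ unless each pair lies in a block of $A$ and in a block of $B$, and $A,B$ agree on the points $>2f$. Assume this. Suppose that some $k>2f$ shares a block with a pair in $A$, and also with a pair in $B$. By (\ref{pairs}), after multiplying $h$ by units of $\cF$, we may take both pairs to be the last one. Lemma \ref{formulas}(b) then replaces $H_{2f-1}$ by $F_{2f-1}$, so that $h\in\cF H^{(f-1)}\cF$. If there is no such $k$, we call $(f,A,B)$ \emph{reduced}. By induction on $f$, the elements $h$ of the reduced triples generate the bimodule $\K_n$.

\medskip
To a reduced triple we attach a pattern $\pi$ by placing $A$ in the top row, $B$ in the bottom row, and joining the two copies of each $k>2f$. Then
\begin{equation}\label{imageh}
\psi_d(h)=[c_\pi]_d,\qquad\text{where } c_\pi=\bigotimes_{\beta\in\pi}c_{\beta^+,\beta^-}.
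\end{equation}
Indeed, $H^{(f)}$ is sent to the sum over all colourings of its arcs, and the two idempotents select the proper colourings of $\pi$.

Now let $\pi$ be any pattern with blocks of even size. Call the first $|\beta^+-\beta^-|$ points on the longer side of a block $\beta$ its \emph{surplus} points. The two rows contain the same number of surplus points, say $2f$. Move them, in consecutive pairs, to the first $2f$ positions, and list the other points block by block, in the same order in both rows. This shows that $\pi=(w,v)\pi_0$, where $\pi_0$ is the pattern of a reduced triple and $w,v$ are permutations of the two rows that are increasing on its blocks. With $h_0$ the element of that triple, put
$$h_\pi=T_wh_0T_v^{-1}.$$

We claim that $h_\pi$ is the same for all such expressions $\pi=(w,v)\pi_0$. By lemma \ref{colours}(a) it is enough to show that $T_wh_0T_v^{-1}=h_1$ whenever $\pi$ itself comes from a reduced triple, with element $h_1$. In the pattern of a reduced triple, the surplus points are exactly the points $\le2f$. So both triples have the same $f$, and $w,v$ permute the pairs and agree on the points $>2f$. By (\ref{pairs}) and $(K1)$ we get $T_wH^{(f)}T_v^{-1}=H^{(f)}$, and the claim follows.

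Write $A,B$ for the restrictions of $\pi$ to the two rows. The claim and lemma \ref{colours} show that $\K_n$ is spanned over $\A$ by the modules
$$M_\pi=\iota_A(\cC_A)\,h_\pi\,\iota_B(\cC_B).$$
Moreover (\ref{imageh}) holds for every $h_\pi$, since an increasing permutation only interchanges strands of different colours.

\medskip
It remains to map $\cC_\pi$ onto $M_\pi$. For a block with $|\beta^+-\beta^-|=2r$, write $\varepsilon_\beta=\varepsilon_r$. By (\ref{retract}), the rule $b\otimes b'\mapsto bc_\pi b'$ is an isomorphism
$$\Big(\bigotimes_{\beta^+\ge\beta^-}\cC_{\beta^+}\varepsilon_\beta\Big)\otimes\Big(\bigotimes_{\beta^+<\beta^-}\varepsilon_\beta\,\cC_{\beta^-}\Big)\longrightarrow\cC_\pi.$$
For such $b,b'$ define $[bc_\pi b']=\iota_A(b)h_\pi\iota_B(b')$. Then $\psi_d([y])=[y]_d$, by (\ref{imageh}).

To see that the image is all of $M_\pi$ we may assume, by lemma \ref{colours}(b), that $\pi$ comes from a reduced triple and that the points $>2f$ of each block form an interval. The generators belonging to the shorter side of a block then act on $h_\pi$ through elements $T_i^{\pm1},F_i$ with $i>2f$. These commute with $h_\pi$, so their action can be transferred to the longer side, or to the top if the sides are equal. On that side $\varepsilon_\beta$ fixes $h_\pi$, by $(K6)$. Hence every element of $M_\pi$ has the form $[y]$.
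\end{proof}

We can now prove the first main result.

\begin{Thm}\label{basis}
The map $y\mapsto[y]$ induces an isomorphism of $\A$-modules $\A\otimes_{\A_0}\cD\cong\K_n$. Thus $\K_n$ is free of rank $(2n-1)!!\,B_n$, and so is each of its specializations.
\end{Thm}

\begin{proof}
By theorem \ref{span}, any $\xi\in\K_n$ can be written as a finite sum $\sum_kx^k[y_k]$ with $y_k\in\cD$. Suppose that $\psi_d(\xi)=0$ for all $d\ge n$. Lemma \ref{invariants} gives $\sum_kd^ky_k=0$ for all these $d$. As $\cD$ has no $\Z$-torsion, all $y_k$ vanish. In particular this holds if $\xi=0$.
\end{proof}

The proof and lemma \ref{invariants} also give the faithfulness of the tensor space.

\begin{Cor}\label{faithful}
For $d\ge n$, the map $\psi_d$ induces an isomorphism $\K_n/(x-d)\cong\End(V^{\otimes n})^{S_d}$. The kernels of these $\psi_d$ intersect in zero.
\end{Cor}

\begin{Cor}\label{tangles}
The homomorphism $\K_n\to\cT_n$ is an isomorphism.
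\end{Cor}

\begin{proof}
Switching a crossing changes a tied tangle by diagrams with fewer crossings. So, as in the untied case, $\cT_n$ is spanned by descending diagrams, from which curls and closed components can be removed. This leaves one tangle for each perfect matching, with an arbitrary partition of its arcs. Hence $\cT_n$ is spanned by $(2n-1)!!\,B_n$ elements $D$.

For such a $D$, the entries of $\psi_d(D)$ do not depend on $d\geq n$, and neither do those of $[y]_d$. So there is a $y\in\cD$ with $\psi_d(D)=[y]_d$ for all $d\geq n$. By corollary \ref{faithful}, there is therefore a unique $\A$-linear map $\cT_n\to\K_n$ compatible with all these $\psi_d$, and it is a left inverse of the given homomorphism. It is bijective, being a surjection from a module with $(2n-1)!!\,B_n$ generators onto a free module of that rank.
\end{proof}

\section{Representation theory, first steps}

We first use the tensor space to compute products. Let $y\in\cC_\pi$ and $y'\in\cC_\rho$ be pure tensors. Then $[y][y']=0$ unless the bottom row of $\pi$ and the top row of $\rho$ carry the same set partition $M$, which we now assume.

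Each block of $M$ lies in a block $\beta$ of $\pi$ and a block $\beta'$ of $\rho$, and gives a tangle $y_\beta y'_{\beta'}\in\cC(p,q)$. We call the block of $M$ \emph{closed} if $p=q=0$, \emph{rising} if $p>0=q$, and \emph{falling} if $p=0<q$. For a closed block the tangle is a scalar. Let $y\circ y'\in\cD$ be the tensor product of all these tangles, the upper factors of $y$ and the lower factors of $y'$. If $\theta$ is a partial matching between rising and falling blocks, let $(y\circ y')_\theta$ be obtained by merging each matched pair into one block, the two tangles being composed through the object $0$.

\begin{lemma}\label{product}
If $M$ has $m$ blocks, of which $c$ are closed, then
\begin{equation}\label{rule}
[y][y']=(x-m+1)(x-m+2)\cdots(x-m+c)\sum_\theta(-1)^{|\theta|}\,[(y\circ y')_\theta].
\end{equation}
\end{lemma}

\begin{proof}
By corollary \ref{faithful} it is enough to compute $[y]_d[y']_d$. This is a sum over proper colourings of $\pi$ and $\rho$ that agree on $M$. The only condition on the closed blocks is that all blocks of $M$ have different colours. Once the other colours are fixed, there are thus $(d-m+1)\cdots(d-m+c)$ ways to colour them.

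The other colours form a proper colouring of the pattern of $y\circ y'$, in which no rising block shares its colour with a falling block. We remove this last condition by inclusion and exclusion. The proper colourings in which the pairs of $\theta$ do share their colours are exactly the proper colourings of the merged pattern, and (\ref{rule}) follows.
\end{proof}

From now on $\F$ is an algebraically closed field of characteristic $p\geq0$, made into an $\A$-algebra. All our algebras and categories are specialized to $\F$, without change of notation, and $n\ge2$.

\medskip
Let us recall the simple modules of the BMW algebras. Write $z=q-q^{-1}$, and let $e\leq\infty$ be minimal with $1+q^2+\cdots+q^{2(e-1)}=0$. The quotient of $\cC_m$ by the ideal generated by $\varepsilon_1$ is the Hecke algebra, and $\varepsilon_1\cC_m\varepsilon_1\cong\cC_{m-2}$. Hence the simple $\cC_m$-modules are labelled by the $e$-regular partitions of $m,m-2,\ldots$, see also [X2]. Equivalently, the algebra
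$$\cC_{\le n}=\bigoplus_{0\le i,j\le n}\cC(i,j)$$
has one simple module $L_\lambda$ for each $e$-regular $\lambda$ with $|\lambda|\le n$. Writing $1_m$ for the unit of $\cC_m$, we have $1_mL_\lambda\ne0$ exactly when $m-|\lambda|$ is even and nonnegative. We say that a primitive idempotent has \emph{type} $\lambda$ if it does not annihilate $L_\lambda$. The idempotent $1_0$ is primitive of type $\emptyset$.

\medskip
We also need the partition category $\Par(t)$. Its objects are $0,1,2,\ldots$, its morphisms are linear combinations of set partitions of two rows of points, and each block removed from the middle row in a composition gives a factor $t$. Let $\Delta_r$ be the summand of the object $r$ cut out by $\prod_{k<l}(1-E_{kl})$, where $E_{kl}$ joins strands $k$ and $l$; compare [CO]. The morphisms from $\Delta_{r'}$ to $\Delta_r$ have a basis consisting of the partial bijections between $r'$ and $r$ points, placed between the two idempotents.

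These basis elements multiply by the rule (\ref{rule}), with $t$ in place of $x$, with the points of the middle row as the blocks of $M$, and with all tangles omitted. Indeed, for $t=d$ they act on the tensor powers of $\Z^d$ as sums over proper colourings. So the proof of lemma \ref{product} gives the rule over $\Z[t]$.

For $\ell\ge1$, the object $\ell$ is a direct sum of copies of $\Delta_1,\ldots,\Delta_\ell$, each of which occurs. Hence the partition algebra $P_\ell(t)=\End(\ell)$ is Morita equivalent to $\End(\Delta_1\oplus\cdots\oplus\Delta_\ell)$. Put $P^+_\ell(t)=\End(\Delta_0\oplus\cdots\oplus\Delta_\ell)$ for $\ell\geq0$. We use two facts.
\begin{enumerate}
\item[(P1)] The simple $P^+_\ell(t)$-modules are labelled by the $p$-regular partitions of size at most $\ell$. The same holds for $P_\ell(t)$ with $\ell\geq1$, except that $\emptyset$ is omitted when $t=0$.
\item[(P2)] If $p=0$, each of $P_\ell(t)$ and $P_\ell^+(t)$ is semisimple if and only if $t\notin\{0,1,\ldots,2\ell-2\}$.
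\end{enumerate}
For $P_\ell(t)$ these are proved in [X1] and in [MS], [M]. If $t\ne0$, then $\Delta_0$ is a summand of $\Delta_1$, and the two algebras are Morita equivalent. If $t=0$ and $\ell\geq1$, then $\Delta_0$ is not a summand of $\ell$ and contributes one more simple module, while $P_\ell^+(0)$ fails to be semisimple along with $P_\ell(0)$.

\section{$\K_n$ modulo a nilpotent ideal}

Let $\cN$ be the Jacobson radical of $\cC_{\le n}$. Let $\cJ\subset\K_n$ be the span of the elements $[\bigotimes y_\beta]$ in which at least one factor lies in $\cN$.

\begin{lemma}\label{ideal}
$\cJ$ is a nilpotent ideal. It is zero if and only if $\cC_n$ and $\cC_{n-1}$ are semisimple.
\end{lemma}

\begin{proof}
Let $\cJ_k$ be the span of the $[\bigotimes y_\beta]$ with $y_\beta\in\cN^{k_\beta}$ and $\sum k_\beta\ge k$. Then $\cJ_0=\K_n$, $\cJ_1=\cJ$, and $\cJ_k=0$ for large $k$. Since $\cN\cap\cC(0,0)=0$, a closed block with a factor in $\cN$ makes the product (\ref{rule}) vanish. All other factors survive in the product, possibly composed with one another. Hence $\cJ_k\cJ_l\subset\cJ_{k+l}$, and the first claim follows.

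The radical of $\cC_m$ is $\cN\cap\cC_m$. There are patterns with $\cC_\pi=\cC_n$ and with $\cC_\pi=\cC_{n-1}\otimes\cC_1$, so $\cJ=0$ forces both algebras to be semisimple. Conversely, each object $m\le n$ is a summand of $n$ or of $n-1$, so $\cC_{\le n}$ is Morita equivalent to $\cC_n\times\cC_{n-1}$. If this algebra is semisimple, then $\cN=0$.
\end{proof}

Let $\br=(r_\lambda)$ be a family of nonnegative integers, indexed by the types $\lambda\ne\emptyset$. Put
$$|\br|=\sum_\lambda r_\lambda,\qquad S_\br=\prod_\lambda S_{r_\lambda}.$$
For every type, including $\emptyset$, let $\gamma_\lambda(u)=\sum_{m=1}^n\dim(1_mL_\lambda)\,u^m/m!$. For $r\geq 0$, define $N(\br,r)$ to be the coefficient of $u^n/n!$ in
$$\frac{\gamma_\emptyset(u)^r}{r!}\prod_{\lambda\ne\emptyset}\frac{\gamma_\lambda(u)^{r_\lambda}}{r_\lambda!}.$$

\begin{Thm}\label{structure}
There is an isomorphism of algebras
$$\K_n/\cJ\ \cong\ \prod_\br\ \F S_\br\otimes\End_{\Par(x-|\br|)}\Big(\bigoplus_{r\geq0}\Delta_r^{\oplus N(\br,r)}\Big).$$
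\end{Thm}

\begin{proof}
Let $\bar\cC=\cC_{\le n}/\cN$. By theorem \ref{basis} and lemma \ref{product}, the algebra $\bar\K=\K_n/\cJ$ is the space $\bigoplus_\pi\bar\cC_\pi$ with the product (\ref{rule}).

Decompose each $1_m\in\bar\cC$ into orthogonal primitive idempotents. Exactly $\dim(1_mL_\lambda)$ of them have type $\lambda$. As $\bar\cC$ is a product of matrix algebras, we can choose matrix units $u_{\alpha\alpha'}\in\alpha\bar\cC\alpha'$ for all pairs of these idempotents of equal type, $1_0$ included.

A \emph{labelling} is a set partition $A$ of $\{1,\ldots,n\}$, together with a choice of one of the idempotents $\alpha_I\in\bar\cC_{|I|}$ for each block $I$. It gives the idempotent $\eta=\iota_A(\bigotimes\alpha_I)$ of $\bar\K$. These idempotents are orthogonal and have sum $1$. By the exponential formula, there are $N(\br,r)$ labellings with $r$ blocks of type $\emptyset$ and $r_\lambda$ blocks of each type $\lambda\ne\emptyset$. In every labelling, number the blocks of each type.

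Let $\eta,\eta'$ have multiplicities $(\br,r)$ and $(\br',r')$. A pattern that contributes to $\eta\bar\K\eta'$ is a partial bijection between the two sets of blocks. A matched pair contributes the factor $\alpha\bar\cC\alpha'$, and an unmatched block contributes $\alpha\bar\cC1_0$ or $1_0\bar\cC\alpha'$. Each of these spaces is spanned by a matrix unit if the two types agree, and is zero otherwise. So matched blocks must have equal type, and unmatched blocks must have type $\emptyset$. It follows that $\eta\bar\K\eta'=0$ unless $\br=\br'$. In that case the tensor products of matrix units form a basis, indexed by the pairs consisting of an element of $S_\br$ and a partial bijection between $r'$ and $r$ points.

Now multiply two such basis elements by (\ref{rule}). Matrix units compose to matrix units, and each closed block gives the scalar $1$. The blocks of type $\ne\emptyset$ are never closed, rising or falling, so the elements of $S_\br$ are simply multiplied. If the middle row has $r''$ blocks of type $\emptyset$, then $x-m=(x-|\br|)-r''$. Hence the partial bijections multiply as they do in $\Par(x-|\br|)$. Summing over $\eta$ and $\eta'$ gives the theorem.
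\end{proof}

\section{Classification of the irreducible representations}

Consider the functions $\mu$ that assign a $p$-regular partition $\mu(\lambda)$ to each $e$-regular partition $\lambda$, the empty partition being allowed on both sides. Let $\mathcal L_n$ be the set of those $\mu$ for which
$$2|\mu(\emptyset)|+\sum_{\lambda}|\lambda|\,|\mu(\lambda)|\ \in\ \{n,n-2,n-4,\ldots\}.$$
If $x=0$ and $n$ is even, we remove from $\mathcal L_n$ the function all of whose values are empty.

\begin{Thm}\label{simples}
The simple $\K_n$-modules are, up to isomorphism, in bijection with $\mathcal L_n$. The module $S(\mu)$ corresponding to $\mu$ has dimension
$$\dim S(\mu)=\prod_{\lambda\ne\emptyset}\dim D^{\mu(\lambda)}\cdot\sum_rN(\br,r)\dim M^{\mu(\emptyset)}_r.$$
Here $r_\lambda=|\mu(\lambda)|$, the $D^\nu$ are the simple modules of the symmetric groups, and $M^\nu_r$ is the component at $\Delta_r$ of the simple module labelled by $\nu$ in {\rm(P1)}, for $t=x-|\br|$.
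\end{Thm}

\begin{proof}
As $\cJ$ is nilpotent, the simple modules are those of the factors in theorem \ref{structure}. A block of type $\lambda\neq\emptyset$ can have any size $|\lambda|,|\lambda|+2,\ldots$, and a block of type $\emptyset$ any size $2,4,\ldots$. So the factor belonging to $\br$ is nonzero exactly when
$$\ell=\tfrac12\Big(n-\sum_\lambda r_\lambda|\lambda|\Big)$$
is a nonnegative integer. In that case $N(\br,r)>0$ exactly for $0\le r\le\ell$ if $\br\ne0$, and exactly for $1\le r\le\ell$ if $\br=0$. The factor is therefore Morita equivalent to
\begin{equation}\label{morita}
\F S_\br\otimes P^+_\ell(x-|\br|)\quad\text{if }\br\ne0,\qquad\qquad P_{n/2}(x)\quad\text{if }\br=0.
\end{equation}
Over an algebraically closed field, the simple modules of a tensor product of finite dimensional algebras are the tensor products of simple modules. The classification now follows from (P1). The dimension formula follows because $\Delta_r$ occurs $N(\br,r)$ times in theorem \ref{structure}.
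\end{proof}

\begin{Thm}\label{semisimple}
Suppose that $p=0$. Then $\K_n$ is semisimple if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] The BMW algebras $\cC_n$ and $\cC_{n-1}$ are semisimple.
\item[(b)] $x\notin\{0,1,\ldots,n-2\}$ if $n$ is even, and $x\notin\{1,\ldots,n-2\}$ if $n$ is odd.
\end{enumerate}
\end{Thm}

\begin{proof}
By lemma \ref{ideal} and theorem \ref{structure}, $\K_n$ is semisimple if and only if (a) holds and all the algebras (\ref{morita}) are semisimple. By (P2), the latter fails exactly when $x$ is an integer with
$$|\br|\le x\le|\br|+2\ell-2$$
for some $\br$ that occurs. We always have $|\br|+2\ell\le n$, and $|\br|\ge1$ if $n$ is odd. So only the values listed in (b) can arise. All of them do arise: take $\br=0$ if $n$ is even, and a single block of type $(1)$ if $n$ is odd.
\end{proof}

The parameters for which (a) holds are listed by Rui and Si [RS], so the criterion is explicit.

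\medskip
The argument has a second application. The ramified partition algebra $R_n(x,\delta)$ of [ME] has a basis consisting of the pairs of set partitions of the $2n$ points in which the inner partition refines the outer one. Both are composed as in the partition algebra. A removed outer block gives a factor $x$, and a removed inner block a factor $\delta$. Martin and Elgamal proved that this algebra is generically semisimple. In the next statement $\delta$ may be zero.

\begin{Cor}
If $p=0$, then $R_n(x,\delta)$ is semisimple if and only if neither $x$ nor $\delta$ lies in $\{0,1,\ldots,2n-2\}$.
\end{Cor}

\begin{proof}
Replace $\cC$ by $\Par(\delta)$, at first over $\Z[\delta]$. Lemma \ref{invariants} then holds for $d\ge2n$. A basis element of $R_n$ is a pattern $\pi$ together with a basis element $y$ of $\cC_\pi$. Summing over all colourings of the outer blocks defines a homomorphism $\psi_d$ with $x\mapsto d$. The image of $(\pi,y)$ has entry $y$ at $\pi$. Its other entries belong to coarser patterns and do not depend on $d$. Hence $R_n$ has a basis of elements $[y]$ with $\psi_d([y])=[y]_d$, and these multiply by (\ref{rule}). The nilpotency of $\cJ$ and theorem \ref{structure} used only this rule and the equality $\cC(0,0)=\F$, so they hold for $R_n$.

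If $\delta\in\{0,\ldots,2n-2\}$, then $\cC_n$ has nonzero radical by (P2), so $\cJ\ne0$. Otherwise $\cJ=0$, and a block of type $\lambda$ can have any positive size $\ge|\lambda|$. The factors are then Morita equivalent to $P_n(x)$ and to the algebras $\F S_\br\otimes P_\ell^+(x-|\br|)$, where $\br\neq0$ and $\ell=n-\sum r_\lambda|\lambda|\geq0$. The first is semisimple exactly when $x\notin\{0,\ldots,2n-2\}$. In that case so are the others, since $|\br|+2\ell\le2n$.
\end{proof}

We illustrate the results on $\K_n$ for small $n$, taking $p=0$ and generic $a,z$. For $n=2$, the families $\br\ne0$ give four modules of dimension one. The family $\br=0$ gives the factor $P_1(x)$, which is spanned by $F_1$ and $H_1$. For $x\ne0$ there are thus six simple modules of dimension one, in agreement with $\dim\K_2=3\cdot2$. For $x=0$, the element $H_1$ spans the radical.

\medskip
For $n=3$, the families with $\ell=0$ give simple modules of dimensions $1,2,1,3,3,1,2,1$. These match the eight simple modules of $\mathcal E_3$ listed in [RH]. The remaining family has one block of type $(1)$ and gives the factor $\End(\Delta_0^{\oplus3}\oplus\Delta_1^{\oplus3})$, taken in $\Par(x-1)$. For $x\ne1$ its simple modules have dimensions $6$ and $3$, and
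$$30+6^2+3^2=75=15\cdot5=\dim\K_3.$$
For $x=1$ both have dimension $3$.

\section{Questions}

We have assumed throughout that $\delta$ is invertible. The presentation makes sense without this assumption, if the value of the untied loop is taken as an independent parameter. Is the algebra still free of the same rank? Our proof of linear independence would carry over by localization, but the spanning argument uses the idempotents $\varepsilon_r$.

\medskip
Both $\mathcal E_n$ and the BMW algebra are cellular, by [ER] and [X2]. We expect that $\K_n$ has a cellular basis over $\A$ that combines the two constructions. Theorem \ref{structure} should then express its decomposition numbers through those of the BMW algebras, the partition algebras and the symmetric groups.

\medskip
Finally, the tensor space can be defined for tangles in a solid torus. It would be interesting to use it to find presentations and bases for affine and cyclotomic versions of $\K_n$. In the affine case the closed tangles no longer reduce to scalars, so lemma \ref{invariants} has to be modified.

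\end{document}
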